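\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Amod}{\cA\textup{-mod}}
\newcommand{\res}{{\downarrow}}
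\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Virasoro modules from affine Temperley-Lieb algebras]{Logarithmic Virasoro modules and their fusion products \\ from the affine Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c=1-6(\ell-p)^2/\ell p<1$ be the central charge of a logarithmic minimal model. The category of Virasoro modules with weights in the extended Kac table, with no bound on their length or on the Jordan blocks of $L_0$, is shown to be equivalent to a finite direct sum of categories of affine Temperley-Lieb modules. The equivalence takes Verma modules to standard modules and fusion with the Kac module $\sK_{1,2}$ to restriction. The fusion product of any two modules of finite length is then shown to be computed by loop diagrams on a disc with two holes. Two consequences are the correspondence between Virasoro and blob modules proposed by Gainutdinov, Jacobsen, Saleur and Vasseur, and a braided equivalence conjectured by Gainutdinov and Saleur.
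\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper has two aims. The first is to prove that the logarithmic representation theory of the Virasoro algebra coincides with the representation theory of the affine Temperley-Lieb algebras. Fix coprime integers $\ell>p\ge1$ and set
\begin{equation}\label{eq:parameters}
t=\frac{\ell}{p},\qquad c=13-6t-\frac6t,\qquad \beta=-2\cos\frac{\pi}{t}.
\end{equation}
Let $\cV$ be the category of Virasoro modules of central charge $c$ that are finite-dimensional below each energy and whose composition factors lie in the extended Kac table. It contains the minimal model modules, the Verma and Feigin-Fuchs modules with these weights, the staggered modules, and modules with arbitrarily large Jordan blocks. To a module $\sM$ and a suitable weight $h$ we attach the sequence of spaces
\begin{equation}\label{eq:introPhi}
\Phi(\sM)_n=\bigl\{\text{primary vectors of generalised weight $h$ in }\sM\boxtimes\sK_{1,2}^{\boxtimes n}\bigr\},\qquad n\ge0.
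\end{equation}
Annular diagrams with loop weight $\beta$ act on this sequence. The category $\cV$ splits into $p+1$ summands, and Theorem~\ref{thm:equivalence} states that $\Phi$ is an equivalence from each of them to the category of \emph{all} affine Temperley-Lieb modules of a given parity, finite-dimensional in each degree, on which the braid transfer matrix $F$ has a given generalised eigenvalue.

The second aim is to compute Virasoro fusion on the lattice. Ikhlef and Morin-Duchesne \cite{IMD} have defined a product $\times$ of affine Temperley-Lieb modules by drawing diagrams on a disc with two holes (see also \cite{Ik}). Theorem~\ref{thm:fusion} gives natural isomorphisms
\begin{equation}\label{eq:introFusion}
\Phi(\sM_1\boxtimes\sM_2)\simeq\varprojlim_k\ \bigl(\Phi(\sM_1)\times\Phi(\sM_2)\bigr)\big/(F-z)^k ,
\end{equation}
one for each summand of $\cV$ in which the fusion product can have a component. They determine $\sM_1\boxtimes\sM_2$ for arbitrary modules of finite length. For percolation ($c=0$, $\beta=1$), for example, the modules whose composition factors have weights in $\{0,1,2,5,7,\dots\}\cup\{\frac13,\frac{10}3,\dots\}$ are precisely the even affine Temperley-Lieb modules on which $F-1$ is nilpotent, and they fuse according to \eqref{eq:introFusion} with $z=1$.

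That the two kinds of algebras have similar modules was noticed by Pasquier and Saleur \cite{PS}. Since the work of Read and Saleur \cite{RS} and of Gainutdinov and Vasseur \cite{GV}, this similarity has been a principal source of predictions in logarithmic conformal field theory. It motivated Bellet\^ete, Ridout and Saint-Aubin \cite{BRS} to classify the indecomposable modules of the ordinary Temperley-Lieb algebras and to single out the one-boundary and affine algebras as the next cases to be understood. Two precise versions of it have been proposed. Gainutdinov, Jacobsen, Saleur and Vasseur \cite{GJSV} matched the Loewy diagrams of modules over the one-boundary (or blob) algebra with those of Virasoro modules. They conjectured that its projective and tilting modules have Virasoro counterparts too, and left open whether there is a general relation between the two algebras. Gainutdinov and Saleur \cite{GS} conjectured that the direct limit of the module categories of the ordinary Temperley-Lieb algebras is braided equivalent to a category of Virasoro modules. These two proposals are the subjects of Corollaries~\ref{cor:blob} and~\ref{cor:GS}.

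On the Virasoro side, the staggered modules of rank two were classified in \cite{KR}. The modules of finite length form a braided monoidal category \cite{CJORY}, in which $\sK_{1,2}$ is rigid \cite{MY,McS}; we rely on both results. Quantum group descriptions have been given for generic central charges \cite{KK,Ko} and for a proper subcategory when $p=1$ \cite{GN,MY}. For $p\ge2$, fusion products of certain Kac modules and irreducibles were computed in \cite{McS,McS2}, and a braided functor from the Temperley-Lieb category was obtained in \cite{MY2}. An abstract equivalence between regular blocks might be expected from the localisation theorem of \cite{DR} and the relation between blob algebras and Soergel bimodules \cite{LP}, but that route says nothing about fusion. We know of no earlier statement of either theorem.

Several of the ideas used here are borrowed. The shape of \eqref{eq:introPhi} is that of the functors of Arakawa and Suzuki \cite{AS} and of Orellana and Ram \cite{OR} on the categories $\cO$ of Lie algebras and quantum groups. Deforming the highest weight and counting zeroes of determinants is Jantzen's method, and correlation functions of degenerate fields were paired with link states in \cite{FK}. The first theorem will follow from the observation that the Kac determinant and the Gram determinant of annular link states vanish to the same order. The second rests on the absence of polynomial solutions to a hypergeometric equation. All our statements are algebraic: nothing is claimed about the convergence of Hamiltonians, and the associators of the two products in \eqref{eq:introFusion} are not compared.

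Section~\ref{sec:lattice} collects what is needed about affine Temperley-Lieb modules, their restriction and their fusion. Section~\ref{sec:virasoro} does the same for Virasoro modules and makes annular diagrams act on fusion products. The equivalence and its two corollaries are proved in Section~\ref{sec:equivalence}, and the fusion products are compared in Section~\ref{sec:fusion}.

\section{Affine Temperley-Lieb modules}\label{sec:lattice}

\begin{center}
\emph{Throughout, $t$, $c$ and $\beta$ are given by \eqref{eq:parameters}, $A=\ee^{\ii\pi/2t}$, $q=-A^{-2}$ and $z_\mu=2\cos(\pi\mu/t)$.}
\end{center}
Thus $t>1$, $\beta=q+q^{-1}$, and $\ell$ is the order of $q^2$.

\subsection{Tangles and standard modules}

Let $\Sigma$ be a disc with finitely many holes. The objects of its \emph{skein category} are the finite sets of framed points of $\Sigma$. The morphisms are linear combinations of isotopy classes of framed tangles in $\Sigma\times[0,1]$, modulo the Kauffman relations: a contractible loop equals $\beta$ and the crossing of strands $j$ and $j+1$ equals $\sigma_j=A+A^{-1}\eta_j\varepsilon_j$, where $\eta_j$ is a cup and $\varepsilon_j$ a cap. We picture the holes as vertical poles. Objects with the same number of points are isomorphic. Recall that the crossingless diagrams without contractible loops form a basis of the tangles in a thickened surface \cite{Pr}.

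With no hole, we get the Temperley-Lieb category $\TL$. With one hole, we get a category $\cA$. We write $n$ for a row of $n$ points to the right of the pole and $\cA(m,n)$ for the morphisms from $m$ to $n$. Projecting onto a cylinder around the pole identifies $\cA$ with the affine Temperley-Lieb category \cite{GL98,GL03,AQS}, so that $\cA(n,n)$ is the affine Temperley-Lieb algebra. It is generated by the cups, the caps, the rotations
\begin{equation}\label{eq:rotation}
\rho_n=\sigma_{n-1}\cdots\sigma_1\tau
\end{equation}
and their inverses. Here, $\tau$ is $-A^3$ times the tangle in which the first strand goes once around the pole, crossing it twice in the sense of the $\sigma_j$. The loop $F$ that encloses the pole and all the strands commutes with every morphism, as does the loop $\bar F$ that encloses the pole only. We have $\cA(0,0)=\CC[F]$ and, for $n\ge1$, resolving the crossings gives
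\begin{equation}\label{eq:loops}
\bar F=A^{-1}\tau+A\tau^{-1},\qquad F\equiv A^n\rho_n+A^{-n}\rho_n^{-1},
\end{equation}
the second relation holding modulo diagrams with fewer than $n$ through-lines.

An $\cA$-module is a linear functor $\sN$ from $\cA$ to vector spaces; we call $\sN_n$ its part of degree $n$. For $\delta\in\ZZ/2\ZZ$, let $\Amod^\delta_z$ be the category of modules such that each $\sN_n$ is finite-dimensional, vanishes unless $n\equiv\delta$, and is annihilated by a power of $F-z$.

Let $\sU_d$ be the module generated by a vector $w$ of degree $d$ subject to $\varepsilon_jw=0$, for $1\le j<d$. Given $\mu$, we label the \emph{standard modules} by $\lambda\in\mu+\ZZ$ as follows: $\sW^\mu_\mu$ is the quotient of $\sU_0$ by $Fw=z_\mu w$ and, for $d\ge1$, $\sW^\mu_{\mu\pm d}$ is the quotient of $\sU_d$ by
\begin{equation}\label{eq:standard}
\rho_dw=A^{-d}\ee^{\mp\ii\pi\mu/t}\,w.
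\end{equation}
By \eqref{eq:loops}, $F$ acts on each of them as $z_\mu$. In degree $n\equiv d$, the $\binom{n}{(n-d)/2}$ link states with $d$ through-lines form a basis of $\sW^\mu_{\mu\pm d}$. They are also a basis of $\sU_d$ over $\CC[\rho_d^{\pm1}]$, or over $\CC[F]$ if $d=0$ \cite{GL98}.

\begin{lemma}\label{lem:flag}
The space $\cA(m,n)$ is free of finite rank over $\CC[F]$. The module $\sQ_m^k=\cA(m,-)/(F-z_\mu)^k$ has a filtration with $2^mk$ sections of the form $\sW^\mu_\lambda$.
\end{lemma}
\begin{proof}
Filter $\cA(m,-)$ by the number $d$ of through-lines. The corresponding section is a sum of $\binom{m}{(m-d)/2}$ copies of $\sU_d$. For $d\ge1$, \eqref{eq:loops} makes $\CC[\rho_d^{\pm1}]$ a free $\CC[F]$-module of rank $2$ and shows that $\sU_d/(F-z_\mu)$ is an extension of $\sW^\mu_{\mu+d}$ by $\sW^\mu_{\mu-d}$. It remains to add the binomial coefficients.
\end{proof}

Let $D_1,D_2,\dots$ be the $\binom{2n}{n}$ link states in $\cA(0,2n)$ and let $D_i^\dag\in\cA(2n,0)$ be their reflections. Their Gram determinant is \cite{MS93,CP}
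\begin{equation}\label{eq:gram}
\det\bigl(D_i^\dag D_j\bigr)=\prod_{s=1}^n\bigl((q^s+q^{-s})^2-F^2\bigr)^{\binom{2n}{n-s}}=\prod_{s=1}^n\bigl(z_s^2-F^2\bigr)^{\binom{2n}{n-s}}.
\end{equation}

\subsection{Their restriction}

Inserting a vertical strand between the pole and the rest of a tangle defines a functor $\iota\colon\cA\to\cA$ with $\iota(n)=n+1$ and $\iota(F)=F$. The \emph{restriction} of $\sN$ is $\sN\res=\sN\circ\iota$. The cup and the cap joining the two strands inserted by $\iota^2$ commute with every tangle and satisfy the zigzag identities, so $\iota$ is its own adjoint. Iterating the adjunction gives bijections
\begin{equation}\label{eq:bending}
\cA(m,n)\overset{\sim}{\lra}\cA(0,m+n),\qquad D\longmapsto\iota^m(D)\,\eta^{(m)},
\end{equation}
where $\eta^{(m)}$ consists of $m$ nested cups. They commute with $F$, hence
\begin{equation}\label{eq:Qres}
\sQ_m^k\simeq\sQ_0^k\res^m .
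\end{equation}

\subsection{Their fusion}\label{sub:latticeFusion}

Let $\cP$ be the skein category of the disc with two holes. We write $(a,b,n)$ for the object consisting, from left to right, of the first pole, $a$ points, the second pole and $b+n$ points, and abbreviate $(0,0,n)$ to $n$. Two disjoint annuli around the holes give a functor $\cA\otimes\cA\to\cP$, with $(a,b)\mapsto(a,b,0)$. The \emph{lattice fusion product} of $\sN_1$ and $\sN_2$ is the induced module
\begin{equation}
\sN_1\times\sN_2=\cP\otimes_{\cA\otimes\cA}(\sN_1\otimes\sN_2).
\end{equation}
It becomes an $\cA$-module through the collar of the outer boundary, so that $F$ is the loop that encloses everything. If the endpoints of the tangles are slid onto the three boundary circles and the crossings are resolved, one finds planar diagrams with vectors of $\sN_1$ and $\sN_2$ inserted in the holes. This is the product of \cite{IMD}.

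Let $F'$ and $F''$ be the loops in $\cP(0,0)$ around the first and second pole.

\begin{lemma}\label{lem:pants}
For $n$ even, $\cP(0,n)$ is generated by $2^n$ elements over $\CC[F',F'',F]$.
\end{lemma}
\begin{proof}
The space $\cP(0,n)$ is spanned by crossingless diagrams on $\Sigma$ with $n$ endpoints on the outer boundary. Each closed component is parallel to a boundary circle. The arcs that separate the two holes are parallel to one another; let $d$ be the number of their endpoints. Annular diagrams do not increase $d$, so $d$ filters the $\cA$-module $\cP(0,-)$. The $d$-th section is generated, over $\cA$ and $\CC[F',F'']$, by one diagram consisting of $d/2$ separating arcs. Every cap applied to this diagram lowers $d$, so the section is a quotient of $\CC[F',F'']\otimes\sU_d$. In degree $n$, the rank of $\sU_d$ over $\CC[F]$ is $\binom{n}{n/2}$ for $d=0$ and $2\binom{n}{(n-d)/2}$ otherwise. These ranks add up to $2^n$.
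\end{proof}

\section{Virasoro modules}\label{sec:virasoro}

\subsection{Verma modules and modules of infinite length}\label{sub:verma}

Set $\Lambda=\frac1p\ZZ$ and
\begin{equation}
h_\lambda=\frac{\lambda^2-(t-1)^2}{4t}.
\end{equation}
The Kac weight $h_{r,s}$ is $h_{s-rt}$, so the extended Kac table consists of the $h_\lambda$ with $\lambda\in\Lambda$. Let $\sV_\lambda=\sV_{-\lambda}$ be the Verma module of weight $h_\lambda$ and $\sI_\lambda$ its irreducible quotient. More generally, let $\sV_\lambda^k$ be induced from $R_k=\CC[x]/(x^k)$, on which $L_0$ acts as $h_\lambda+x$. Then $\End\sV_\lambda^k=R_k$ and $\sV_\lambda^k$ is free over $R_k$.

The \emph{weight spaces} of a module are the generalised eigenspaces of $L_0$, and $\sM'$ is the contragredient of $\sM$. The objects of $\cV$ are the modules of central charge $c$ that are the sum of their weight spaces, whose irreducible subquotients are among the $\sI_\lambda$, $\lambda\in\Lambda$, and in which the weights $\le E$ span a finite-dimensional space, for each $E$. (Little is lost by omitting other weights, as their Verma modules are irreducible and only have extensions with themselves.) Let $\cO\subset\cV$ be the subcategory of modules of finite length.

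We use the following classical facts \cite{FF,IK}. Let $\mathcal{S}(\lambda)$ be the set of pairs of positive integers $(r,s)$ with $s-rt=\pm\lambda$.
\begin{itemize}[leftmargin=*]
\item The Kac determinant at level $m$ is a non-zero multiple of $\prod_{rs\le m}(h-h_{r,s})^{P(m-rs)}$, where $P$ counts partitions.
\item For $(r,s)\in\mathcal{S}(\lambda)$, $\sV_{s+rt}$ embeds in $\sV_\lambda$. Every composition factor of the maximal proper submodule of $\sV_\lambda$ is a composition factor of one of these $\sV_{s+rt}$.
\item For $\lambda\in\Lambda$, every non-zero submodule of $\sV_\lambda$ has finite colength.
\end{itemize}

A finitely generated module in $\cV$ has a finite filtration by highest-weight modules, so it is noetherian. Let $\sM^{\le E}$ be the submodule of $\sM$ generated by the weights $\le E$ and let $\sM^{>E}$ be the largest submodule whose weights exceed $E$. If $\sM$ is finitely generated, then $\sM/\sM^{>E}$ and its contragredient are both finitely generated, so $\sM/\sM^{>E}$ has finite length.

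Call a morphism an \emph{$E$-isomorphism} if it is bijective in weights $\le E$. Call an exact functor \emph{continuous} if, for every $E_0$, there is an $E$ such that it takes $E$-isomorphisms to $E_0$-isomorphisms.

\begin{lemma}\label{lem:extension}
Let $\cF\colon\cO\to\cO$ be exact and suppose that the lowest weight of $\cF(\sI_\lambda)$ tends to infinity with $|\lambda|$. Then $\cF$ has a unique extension to a continuous exact functor $\cV\to\cV$. Natural transformations between such functors also extend uniquely.
\end{lemma}
\begin{proof}
The hypothesis says that $\cF$ is continuous on $\cO$. For $E'\ge E$, the module $\sM_{E,E'}=\sM^{\le E}/(\sM^{\le E})^{>E'}$ lies in $\cO$ and is a functor of $\sM$. The maps $\sM\leftarrow\sM^{\le E}\to\sM_{E,E'}$ are $E$-isomorphisms, as are the natural maps obtained by increasing $E$ or $E'$. Any given weight space of $\cF(\sM_{E,E'})$ is therefore canonically independent of $E$ and $E'$, for $E$ large, and a continuous extension must have these weight spaces. They form a module because each Virasoro relation involves finitely many of them. The extension is exact because $\sM\mapsto\sM_{E,E'}$ is exact in weights $\le E$. Natural transformations are likewise defined one weight space at a time.
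\end{proof}

If $s-rt=\pm\lambda$, then $s+rt=\pm\lambda+2rt=\mp\lambda+2s$. The labels of the composition factors of $\sV_\lambda$ thus lie both in $\pm\lambda+2t\ZZ$ and in $\pm\lambda+2\ZZ$. A non-split extension of two distinct irreducibles is a highest-weight module or the contragredient of one. It follows that $\cO$ decomposes as a direct sum over the classes $\pm\lambda+2t\ZZ$, and also over the classes $\pm\lambda+2\ZZ$. By Lemma~\ref{lem:extension}, so does $\cV$. We denote the summand with labels in $\pm\lambda+2\ZZ$ by $\cV[\lambda]$.

\subsection{Fusion with $\sK_{1,2}$}

By \cite{CJORY}, $\cO$ is braided monoidal for the fusion product of \cite{HLZ}. This product is right exact, $\Hom(\sM_1\boxtimes\sM_2,\sM_3)$ is the space of logarithmic intertwining operators $\mathcal{Y}(-,\zeta)\colon\sM_1\otimes\sM_2\to\sM_3\{\zeta\}[\log\zeta]$, and the associator identifies products of such operators with iterates. The unit is $\one=\sV_{1-t}/\sV_{1+t}$ and the twist is $\theta=\ee^{2\pi\ii L_0}$.

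Let $\sK=\sK_{1,2}=\sV_{2-t}/\sV_{2+t}$. Its highest-weight vector $v$ has weight $h_\sK=(3-2t)/4t$ and satisfies $(tL_{-1}^2-L_{-2})v=0$. The following facts are proved in \cite[Thm.~1.1]{McS} for $p\ge2$ and in \cite{MY} for $p=1$.
\begin{itemize}[leftmargin=*]
\item The module $\sK$ is rigid and self-dual. Hence $T\sM=\sM\boxtimes\sK$ is exact and self-adjoint.
\item There is an exact sequence $0\to\one\to\sK\boxtimes\sK\to\sK_{1,3}\to0$, where $\sK_{1,3}$ is a non-zero quotient of $\sV_{3-t}$.
\item Put $\chi_{r,s}=\ch\sV_{s-rt}-\ch\sV_{s+rt}$. For $r,s\ge1$ (with $s\le\ell$ if $p=1$), there is a module $\sK_{r,s}\in\cO$ with $\ch\sK_{r,s}=\chi_{r,s}$ and $\ch T\sK_{r,s}=\chi_{r,s-1}+\chi_{r,s+1}$.
\end{itemize}

\begin{lemma}\label{lem:T}
The functor $T$ extends continuously to $\cV$, and $\ch T\sV_\lambda=\ch\sV_{\lambda-1}+\ch\sV_{\lambda+1}$.
\end{lemma}
\begin{proof}
Each $\sI_\lambda$ is a composition factor of some $\sK_{r,s}$ with $s-rt=\pm\lambda$. The weights of $T\sI_\lambda$ are thus at least $\min h_{\lambda\pm1}$ and Lemma~\ref{lem:extension} applies. The stated rule describes the action of $T$ on the $\chi_{r,s}$, and $\ch\sV_\lambda$ is an integer combination of the $\chi_{r,s}$, with finitely many terms contributing to each weight.
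\end{proof}

Let $\eta\colon\one\to\sK\boxtimes\sK$ and $\varepsilon\colon\sK\boxtimes\sK\to\one$ be the duality morphisms.

\begin{lemma}\label{lem:kauffman}
The braiding of $\sK$ with itself is $A+A^{-1}\eta\varepsilon$. Moreover, $\varepsilon\eta=\beta$ and $\theta_\sK=-A^3$.
\end{lemma}
\begin{proof}
As $\End\sK=\CC$, the morphisms $\eta$ and $\varepsilon$ span their Hom-groups. The braiding $\sigma$ thus preserves the submodule $\one$. It acts on the quotient $\sK_{1,3}$ by continuing the leading term $\zeta^{h_{3-t}-2h_\sK}=\zeta^{1/2t}$ of the intertwining operator through a half-turn, that is, as $A$. Hence $\sigma=A+B\eta\varepsilon$, for some $B$. Naturality of the braiding gives $\sigma_2\sigma_1\eta_2=\eta_1$, which reads
\[
AB\,\eta_1+(A^2+AB\,\varepsilon\eta+B^2)\,\eta_2=\eta_1 .
\]
Under duality, $\eta_1$ and $\eta_2$ correspond to the identity of $\sK\boxtimes\sK$ and to $\eta\varepsilon$, which are independent. So $B=A^{-1}$ and $\varepsilon\eta=-A^2-A^{-2}=\beta$. Finally, $\theta_\sK=\ee^{2\pi\ii h_\sK}=-A^3$.
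\end{proof}

Tangles may now be evaluated by the usual graphical calculus, with $\sK$ on the strands and arbitrary objects of $\cO$ on the poles. The only Reidemeister moves that involve a pole slide part of the tangle over or under it. They are instances of the naturality of the braiding and do not require the object on the pole to have a dual. Thus $\cP$ acts on the products $\sM_1\boxtimes\sK^{\boxtimes a}\boxtimes\sM_2\boxtimes\sK^{\boxtimes(b+n)}$, and each element of $\cA(m,n)$ gives a natural transformation $T^m\to T^n$, which extends to $\cV$. The balancing identity for the twist gives
\begin{equation}\label{eq:tau}
\tau=\theta_{T\sM}\circ T(\theta_\sM^{-1})\qquad\text{on }T\sM .
\end{equation}

\subsection{The loop around a module}

The loop $F\in\cA(0,0)$ defines a natural endomorphism $\omega_\sM$ of each $\sM$. On $T^n\sM$, the loops $F$ and $\bar F$ act as $\omega_{T^n\sM}$ and $T^n(\omega_\sM)$, respectively.

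\begin{lemma}\label{lem:loop}
On $\sV_\lambda^k$, we have $\omega=2\cos\bigl(\frac{\pi}{t}\sqrt{\lambda^2+4tx}\,\bigr)\in R_k$. If $|\lambda|<t$, then $\omega-z_\lambda$ is $x$ times a unit.
\end{lemma}
\begin{proof}
Freeness over $R_k$ means that $\ker x^j=\operatorname{im}x^{k-j}$ for all $j$, so exact functors preserve it. Let $\sM=\sV_\lambda^k/(\sV_\lambda^k)^{>E}$, with $E$ large. The lowest weight space $U$ of $\sK\boxtimes\sM\simeq T\sM$ is then that of $T\sV_\lambda^k$. It is a non-zero free $R_k$-module, so it suffices to prove the formula on $U$.

Let $\mathcal{Y}$ be the universal intertwining operator into $\sK\boxtimes\sM$. For $w$ in the lowest weight space of $\sM$, let $f(\zeta)$ be the component of $\mathcal{Y}(v,\zeta)w$ in $U$. By the Ward identities, the coefficients of these series span $U$. The commutator with $L_0$ and the null vector of $\sK$ give
\[
\zeta f'=(L_0-h_\sK-h_\lambda-x)f,\qquad t\zeta^2f''+\zeta f'-(h_\lambda+x)f=0 .
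\]
So the operator $Z=L_0-h_\lambda-x-1/4t$ satisfies $Z^2=(\lambda^2+4tx)/4t^2$ on $U$. As $\theta_\sM=\ee^{2\pi\ii(h_\lambda+x)}$, \eqref{eq:tau} says that $A^{-1}\tau=\ee^{2\pi\ii Z}$, and \eqref{eq:loops} gives $T(\omega_\sM)=2\cos(2\pi Z)$. This is the formula. Its derivative at $x=0$ is $-4\pi\sin(\pi\lambda/t)/\lambda$, read as $-4\pi^2/t$ if $\lambda=0$, and this is not zero when $|\lambda|<t$.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

\subsection{The functors $\Phi^\mu$}\label{sub:functors}

Let $\mu\in\Lambda$ satisfy $|\mu|<t$, and let $\Omega^\mu(\sM)$ be the space of vectors of weight $h_\mu$ in $\sM$ that are annihilated by the $L_j$, $j>0$. Such vectors lie in the summand of $\sM$ with labels in $\pm\mu+2t\ZZ$. The lowest possible weight in that summand is $h_\mu$, so $\Omega^\mu(\sM)$ is its whole weight space of weight $h_\mu$. Thus $\Omega^\mu$ is exact, and $\Hom(\sV_\mu^k,\sM)$ is the kernel of $(L_0-h_\mu)^k$ on $\Omega^\mu(\sM)$. We define an $\cA$-module by
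\begin{equation}
\Phi^\mu(\sM)_n=\Omega^\mu(T^n\sM)
\end{equation}
and write $\Phi^{\mu,\delta}(\sM)$ for its part in degrees $n\equiv\delta$. By Lemma~\ref{lem:loop} and naturality, $F-z_\mu$ acts on it as $L_0-h_\mu$ times an invertible power series in $L_0-h_\mu$. We have thus obtained exact functors
\[
\Phi^{\mu,\delta}\colon\cV\lra\Amod^\delta_{z_\mu},\qquad\text{with}\qquad\Phi^\mu(T\sM)=\Phi^\mu(\sM)\res .
\]
They commute with directed unions, by continuity, and $\Phi^{\mu,\delta}$ vanishes on the summands other than $\cV[\mu+\delta]$.

We call $\mu\in\Lambda$ \emph{admissible} if $|\mu|<t$ and $\mu$ is not a non-zero integer. Every summand $\cV[\lambda]$ is of the form $\cV[\mu+\delta]$ with $|\mu|\le\frac12$, and such a $\mu$ is admissible. By Lemma~\ref{lem:T}, $\dim\Phi^\mu(\sV_\lambda)_n$ is the number of walks with $n$ steps $\pm1$ from $\lambda$ to the set $\{\mu,-\mu\}$. If $\mu$ is admissible and $\lambda-\mu\equiv n\bmod2$, then these walks all end at $\mu$ and
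\begin{equation}\label{eq:dimension}
\dim\Phi^\mu(\sV_\lambda)_n=\binom{n}{(n+\lambda-\mu)/2}.
\end{equation}

\begin{center}
\emph{For the rest of this section, $\mu$ is admissible and $\Phi$ stands for the restriction of $\Phi^{\mu,\delta}$ to $\cV[\mu+\delta]$.}
\end{center}

\begin{lemma}\label{lem:faithful}
If $\lambda=\mu\pm d$, then $\Phi(\sI_\lambda)_d=\Phi(\sV_\lambda)_d$ is one-dimensional. In particular, $\Phi$ is faithful.
\end{lemma}
\begin{proof}
Let $(r,s)\in\mathcal{S}(\lambda)$. Then $\lambda=\epsilon(s-rt)$ for a sign $\epsilon$, and $\sV_{s+rt}=\sV_{\lambda'}$, where $\lambda'=\epsilon(-s-rt)$ is the reflection of $\lambda$ through $-\epsilon rt$. As $|\mu|<t$, the numbers $\lambda$ and $\mu$ lie strictly on the same side of $-\epsilon rt$. So $|\lambda'-\mu|>d$ and $\Phi(\sV_{\lambda'})_d=0$, by \eqref{eq:dimension}. The exact functor $\Phi(-)_d$ therefore annihilates the maximal proper submodule of $\sV_\lambda$.
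\end{proof}

\subsection{Comparing two determinants}

\begin{proposition}\label{prop:key}
The morphism $\sQ_0^k\to\Phi(\sV_\mu^k)$ that sends the empty diagram to the generator of $\sV_\mu^k$ is an isomorphism.
\end{proposition}
\begin{proof}
Fix a degree $2n$. By Lemma~\ref{lem:loop}, $\CC[F]/(F-z_\mu)^k\simeq R_k$. So, in this degree, the morphism is the $R_k$-linear map
\[
a\colon R_k^{\binom{2n}{n}}\lra\Phi(\sV_\mu^k)_{2n}
\]
given by applying the link states $D_j$ to the generator. Its target is free of rank $\binom{2n}{n}$, by \eqref{eq:dimension}. The claim for a given $k$ implies it for all smaller ones, so we may take $k$ as large as we like.

Let $\sX$ be the graded $R_k$-linear dual of $\sV_\mu^k$, with the contragredient action, and let $S\colon\sV_\mu^k\to\sX$ be the Shapovalov map. Then $\Phi(\sX)_{2n}$ is also free of rank $\binom{2n}{n}$, and $S$ identifies $\Phi(\sX)_0$ with $R_k$. The $D_i^\dag$ define a map $b\colon\Phi(\sX)_{2n}\to R_k^{\binom{2n}{n}}$. Since $\Phi(S)$ commutes with diagrams, $b\circ\Phi(S)_{2n}\circ a$ is the Gram matrix. Hence
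\begin{equation}\label{eq:threeDets}
\det b\cdot\det\Phi(S)_{2n}\cdot\det a=\det\bigl(D_i^\dag D_j\bigr)\qquad\text{in }R_k .
\end{equation}
We compute the order in $x$ of two of these determinants. Let $m_s$ be the number of $r$ with $(r,s)\in\mathcal{S}(\mu)$ and set
\[
\nu=\sum_{s=1}^nm_s\binom{2n}{n-s}.
\]

The dimension of $\Phi(\sM)_{2n}$ depends only on the character of $\sM$ in weights $\le E$, for some $E$ that depends on $n$ but not on $k$. For $k$ large, the dimension of each weight space of $\coker S$ in this range is the order of the Kac determinant at $h_\mu$. So $\ch\coker S$ agrees in this range with $\sum_{(r,s)\in\mathcal{S}(\mu)}\ch\sV_{s+rt}$. As $\sV_{s+rt}=\sV_{\mu\mp2s}$, \eqref{eq:dimension} shows that $\coker\Phi(S)_{2n}=\Phi(\coker S)_{2n}$ has dimension $\nu$. Taking $k>\nu$, we conclude that $\det\Phi(S)_{2n}$ has order $\nu$.

Next, if $s\ge1$ and $s\mp\mu\in t\ZZ$, then $s\mp\mu$ is a positive multiple of $t$, because $\mu$ is admissible. So $m_s$ is the number of elements of the set $\{\mu,-\mu\}$ that are congruent to $s$ modulo $t$. It is $0$ unless $z_s^2=z_\mu^2$. In that case, it is $2$ if $\mu=\pm t/2$, that is if $z_\mu=0$, and $1$ otherwise. In all cases, $m_s$ is the order of vanishing of $z_s^2-F^2$ at $F=z_\mu$. By \eqref{eq:gram}, the Gram determinant therefore has order $\nu$ as well, and \eqref{eq:threeDets} forces $\det a$ to be a unit.
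\end{proof}

Set $\sP_m^k=T^m\sV_\mu^k$ and let $u_m\in\Phi(\sP_m^k)_m$ be the image of the generator of $\sV_\mu^k$ under $\eta^{(m)}$. Combining the proposition with \eqref{eq:Qres} gives an isomorphism
\begin{equation}\label{eq:PQ}
\sQ_m^k\overset{\sim}{\lra}\Phi(\sP_m^k),\qquad D\longmapsto Du_m .
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{thm:equivalence}
For admissible $\mu$ and either parity $\delta$, the functor
\[
\Phi\colon\cV[\mu+\delta]\lra\Amod^\delta_{z_\mu}
\]
is an equivalence of abelian categories. It takes fusion with $\sK_{1,2}$ to restriction, and it takes the Verma module $\sV_\lambda$ to the standard module $\sW^\mu_\lambda$, for all $\lambda\in\mu+\delta+2\ZZ$.
\end{theorem}
\begin{proof}
Let $m\equiv\delta$. As $T$ is self-adjoint, $f\mapsto\Phi(f)u_m$ is a bijection from $\Hom(\sP_m^k,\sM)\simeq\Hom(\sV_\mu^k,T^m\sM)$ to the kernel of $(F-z_\mu)^k$ on $\Phi(\sM)_m$. This kernel is $\Hom(\sQ_m^k,\Phi(\sM))$. By \eqref{eq:PQ}, the map
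\begin{equation}\label{eq:ff}
\Hom(\sX,\sM)\lra\Hom\bigl(\Phi(\sX),\Phi(\sM)\bigr)
\end{equation}
is therefore bijective for $\sX=\sP_m^k$.

Every vector of $\Phi(\sM)_m$ is of the form $\Phi(f)u_m$, for some $k$ and $f$, and it generates the submodule $\Phi(\operatorname{im}f)$. Taking sums, we see that every submodule of $\Phi(\sM)$ is the image under $\Phi$ of a submodule of $\sM$. Since $\Phi$ is exact and faithful, it also follows that $\sM$ is the sum of the images of the $\sP_m^k$. Moreover, $\sP_m^k$ is finitely generated: for $E$ large, $\Phi((\sP_m^k)^{\le E})$ contains $u_m$, which generates $\Phi(\sP_m^k)$.

A finitely generated $\sX$ is noetherian, so it is the cokernel of a morphism between finite sums of the $\sP_m^k$. Hence \eqref{eq:ff} is bijective for such $\sX$. A general $\sX$ is the directed union of the $\sX^{\le E}$, so $\Phi$ is fully faithful.

Now let $\sN\in\Amod^\delta_{z_\mu}$ and let $\sN^{(j)}$ be the submodule generated by the degrees $\le j$. It is a quotient of a finite sum of the $\sQ_m^k$. By the statement about submodules, $\sN^{(j)}\simeq\Phi(\sM^{(j)})$, for some $\sM^{(j)}$, and the inclusions $\sN^{(j)}\subseteq\sN^{(j+1)}$ come from inclusions $\sM^{(j)}\subseteq\sM^{(j+1)}$. The module $\Phi(\sM^{(j+1)}/\sM^{(j)})$ vanishes in degrees $\le j$, so Lemma~\ref{lem:faithful} shows that the lowest weight of $\sM^{(j+1)}/\sM^{(j)}$ tends to infinity with $j$. The union of the $\sM^{(j)}$ thus lies in $\cV[\mu+\delta]$, and $\Phi$ takes it to $\sN$. This proves that $\Phi$ is an equivalence.

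It remains to identify $\Phi(\sV_\lambda)$, for $\lambda=\mu\pm d$. The case $d=0$ is Proposition~\ref{prop:key}, so let $d\ge1$. The module vanishes in degrees below $d$, and a vector $w$ spans its degree $d$. By Lemma~\ref{lem:faithful}, $w$ lies in no proper submodule, so it is a generator. The caps annihilate $w$, hence $\sigma_jw=Aw$. We also have $\CC w=\Phi(T\sV_\lambda)_{d-1}$, and the composition factor of $T\sV_\lambda$ that accounts for this line is $\sI_{\lambda\mp1}$. So \eqref{eq:rotation} and \eqref{eq:tau} give
\[
\rho_dw=A^{d-1}\ee^{2\pi\ii(h_{\lambda\mp1}-h_\lambda)}w=A^d\ee^{\mp\ii\pi\lambda/t}w=A^{-d}\ee^{\mp\ii\pi\mu/t}w .
\]
Thus $\Phi(\sV_\lambda)$ is a quotient of $\sW_\lambda^\mu$. Their dimensions agree, by \eqref{eq:dimension}.
\end{proof}

\subsection{The blob and the ordinary Temperley-Lieb algebras}

The quotient $\cA(n,n)/(F-z_\mu)$ is the blob algebra \cite{MS94,GL03}.

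\begin{corollary}\label{cor:blob}
The algebra $\End(\sV_\mu\boxtimes\sK^{\boxtimes n})$ is opposite to the blob algebra. The functor $\sM\mapsto\Phi(\sM)_n$ identifies the quotient of $\cV[\mu+n]$ by its kernel with the category of finite-dimensional $\cA(n,n)$-modules on which $F-z_\mu$ is nilpotent. In particular, every finite-dimensional module over this blob algebra comes from a Virasoro module.
\end{corollary}
\begin{proof}
The first statement follows from \eqref{eq:PQ} with $k=1$. The exact functor $\sN\mapsto\sN_n$ has the fully faithful left adjoint $U\mapsto\cA(n,-)\otimes_{\cA(n,n)}U$, whose values are finite-dimensional in each degree by Lemma~\ref{lem:flag}. It is therefore a quotient functor.
\end{proof}

This applies to the projective and tilting modules of \cite{GJSV}. It also says which Virasoro modules the blob algebras miss: those for which $F-z_\mu$ is nilpotent but not zero.

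Let $\cC$ be the category of finitely generated contravariant functors from $\TL$ to vector spaces. Its objects have finite length. It is braided monoidal for the right exact product determined by $\TL(-,m)\times\TL(-,n)=\TL(-,m+n)$, with the braiding given by the $\sigma_j$. For $\beta\ne0$, it is the direct limit of the categories of $\TL_n(\beta)$-modules, with the fusion product of \cite{RS}, that was studied in \cite{GS}. By Lemma~\ref{lem:kauffman}, $\TL(-,n)\mapsto\sK^{\boxtimes n}$ extends to a right exact braided monoidal functor $\Psi\colon\cC\to\cO$.

\begin{corollary}\label{cor:GS}
If $p\ge3$, then $\Psi$ is a braided monoidal equivalence from $\cC$ to the full subcategory of $\cO$ formed by the subquotients of finite sums of fusion powers of $\sK_{1,2}$. If $p=2$, then $\Psi$ is exact and gives such an equivalence of abelian categories for each parity separately.
\end{corollary}
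\begin{proof}
Take $\mu=1-t$, which is admissible as $p\ge2$. Then $\one=\sV_\mu/\sV_{\mu-2}$, so $\Phi(\one)$ is generated by the vacuum and $\dim\Phi(\one)_{2n}=\binom{2n}{n}-\binom{2n}{n-1}=\dim\TL(0,2n)$. A pole carrying the unit may be erased, so $\TL(0,2n)\to\Phi(\one)_{2n}$ is onto, hence bijective.

Let $\sN\in\cC$ have parity $\delta$, so that $\Psi(\sN)\in\cV[\mu+\delta]$. For $n\equiv\delta$, consider the natural maps
\[
\sN_n\lra\Hom\bigl(\sK^{\boxtimes n},\Psi(\sN)\bigr)\simeq\Hom\bigl(\one,T^n\Psi(\sN)\bigr)\subseteq\Phi\bigl(\Psi(\sN)\bigr)_n .
\]
We have just shown that their composite is bijective if $\sN$ is representable. By right exactness, it is always bijective, and so is the first map. As $\Phi$ is exact and faithful, $\Psi$ is exact. The bijectivity of the first map shows that $\Psi$ is fully faithful on each parity. If $\sM\subseteq\Psi(\sN)$, then the spaces $\Phi(\sM)_n$ form a subobject $\sN'$ of $\sN$. The submodules $\Psi(\sN')$ and $\sM$ have the same image under $\Phi$, so they coincide. Finally, if $p\ge3$, then $2\mu\notin\ZZ$ and the two parities land in different summands of $\cV$.
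\end{proof}

For $p=\ell-1\ge3$, this is the equivalence conjectured in \cite{GS}. The parities must be kept apart when $p=2$: at $c=0$, both $\one$ and $\sK$ map onto the trivial module. Through $\Psi$, the list of indecomposables in \cite{BRS} becomes a classification of the indecomposable Virasoro modules in these subcategories.

\section{The comparison of fusion products}\label{sec:fusion}

\subsection{Interlude: three-point blocks}

Let $\mathfrak{g}$ be the Lie algebra of algebraic vector fields on the sphere with poles at $1$, $0$ and $\infty$. For $\sM_i\in\cV$ attached to these points, let $H(\sM_1,\sM_2,\sM_3)$ be the space of $\mathfrak{g}$-coinvariants of $\sM_1\otimes\sM_2\otimes\sM_3$. It is right exact in each argument and has the following standard properties.
\begin{itemize}[leftmargin=*]
\item If the $\sM_i$ lie in $\cO$, then its dual is $\Hom(\sM_1\boxtimes\sM_2,\sM_3')$ \cite{HLZ,FB}.
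\item A tensor product of three Verma modules is free of rank one over $U(\mathfrak{g})$, generated by the product of the highest-weight vectors. Indeed, the sheaf of vector fields vanishing at the three points has degree $-1$, hence no cohomology. So if each $\sM_i$ has a filtration by $m_i$ Verma modules, then $\dim H=m_1m_2m_3$.
\item If $\lambda_1=s-rt$, then the map $H(\sV_{s+rt},\sV_{\lambda_2},\sV_{\lambda_3})\to H(\sV_{\lambda_1},\sV_{\lambda_2},\sV_{\lambda_3})$ is multiplication by a non-zero multiple of
\begin{equation}\label{eq:FF}
\prod_{i,j}(\lambda_2+\lambda_3+j-it)(\lambda_2-\lambda_3+j-it),
\end{equation}
where $i=1-r,3-r,\dots,r-1$ and $j=1-s,3-s,\dots,s-1$ \cite{FF,FZ}.
\end{itemize}
We call $\lambda_1,\lambda_2,\lambda_3\in\Lambda$ \emph{compatible} if $p(\lambda_1+\lambda_2+\lambda_3)\equiv p+\ell\bmod2$. This depends only on the summands $\cV[\lambda_i]$.

\begin{lemma}\label{lem:blocks}
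Let $\sM_i\in\cV[\lambda_i]$ be finitely generated.
\begin{enumerate}
\item If the $\lambda_i$ are not compatible and $\sM_1\in\cO$, then $H(\sM_1,\sM_2,\sM_3)=0$.
\item If they are compatible, then $H(\sM_1,\sM_2,\sM_3)\to H(\bar\sM_1,\bar\sM_2,\bar\sM_3)$ is bijective for all sufficiently large quotients $\bar\sM_i$ of finite length.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda_1=s-rt$. If \eqref{eq:FF} vanishes, then $\lambda_2\pm\lambda_3=j-it$ with $r+i$ and $s+j$ odd, so the $\lambda_i$ are compatible. In the incompatible case, $H(\sI_{\lambda_1},\sV_{\lambda_2},\sV_{\lambda_3})$ is thus zero, and (i) follows by right exactness.

Conversely, suppose that the $\lambda_i$ are compatible and write $\lambda_2+\lambda_3=j-it$ with $i,j\in\ZZ$. Then $p(s+j-1)\equiv\ell(r+i-1)\bmod2$. As $p$ and $\ell$ are coprime, $r+i$ and $s+j$ are both odd, possibly after adding $(p,\ell)$ to $(i,j)$. Adding a large multiple of $(2p,2\ell)$ to $(r,s)$ then makes \eqref{eq:FF} vanish. So every Verma module in $\cV[\lambda_1]$ has a Verma submodule whose inclusion induces zero on $H(-,\sV_{\lambda_2},\sV_{\lambda_3})$.

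For $\sM$ finitely generated, let $\sM^\circ$ be the pro-object formed by its submodules of finite colength. The $\sM^{>E}$ are cofinal among these. If $\sX\subseteq\sM$, then $\sX\cap\sM^{>E}=\sX^{>E}$, and the images of the $\sM^{>E}$ are cofinal in $(\sM/\sX)^\circ$. So $\sM\mapsto\sM^\circ$ is exact and the pro-vector space $H(\sM_1^\circ,\sM_2,\sM_3)$ is right exact in each $\sM_i$. It vanishes for Verma modules, by the previous paragraph, since Verma submodules are cofinal in $\sV_\lambda^\circ$. It therefore vanishes for all finitely generated modules. Repeating this for the other two arguments proves (ii).
\end{proof}

\subsection{The comparison map}

\begin{center}
\emph{From now on, $\mu_1$ and $\mu_2$ are admissible, $|\mu_3|<t$, and the $\mu_i$ are compatible and satisfy}
\end{center}
\begin{equation}\label{eq:small}
|\mu_1|+|\mu_2|+|\mu_3|<1+t .
\end{equation}

For $\sX_1,\sX_2\in\cO$, evaluate the universal intertwining operator at $\zeta=1$ and project the result onto the relevant summand and weight space. This defines a natural map
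\[
\Omega^{\mu_1}(\sX_1)\otimes\Omega^{\mu_2}(\sX_2)\lra\Omega^{\mu_3}(\sX_1\boxtimes\sX_2).
\]
Let $\sM_i\in\cV[\mu_i+\delta_i]$ have finite length, and put $\sN_i=\Phi^{\mu_i,\delta_i}(\sM_i)$ and $\delta=\delta_1+\delta_2$. Take $\sX_1=T^a\sM_1$ and $\sX_2=T^b\sM_2$. The two copies of $\cA$ act by morphisms of these modules, so naturality makes the resulting maps $\cA\otimes\cA$-linear. As $\cP$ acts on their targets, they induce a morphism of $\cP$-modules $\sN_1\times\sN_2\to\Phi^{\mu_3,\delta}(\sM_1\boxtimes\sM_2)$. We consider its reductions
\begin{equation}\label{eq:gamma}
\gamma^k\colon(\sN_1\times\sN_2)/(F-z_{\mu_3})^k\lra G^k(\sM_1,\sM_2)=\Phi^{\mu_3,\delta}(\sM_1\boxtimes\sM_2)/(F-z_{\mu_3})^k .
\end{equation}

The dual of $G^k(\sM_1,\sM_2)_n$ is $\Hom\bigl(\sV_{\mu_3}^k,(\sM_1\boxtimes T^n\sM_2)'\bigr)$. This is the union of the spaces $\Hom(\sM_1\boxtimes T^n\sM_2,\sM_3')$, where $\sM_3$ runs over the quotients of $\sV_{\mu_3}^k$ of finite length. Lemma~\ref{lem:blocks}(ii) therefore gives
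\begin{equation}\label{eq:GH}
G^k(\sM_1,\sM_2)_n\simeq H(\sM_1,T^n\sM_2,\sV_{\mu_3}^k)\qquad(n\equiv\delta).
\end{equation}
If the $\sM_i$ are only finitely generated, we define $G^k$ and $\gamma^k$, in each degree, by replacing the $\sM_i$ with sufficiently large quotients of finite length. By the same lemma and the continuity of $T$, the result does not depend on these quotients and \eqref{eq:GH} still holds. Both sides of \eqref{eq:gamma} are then right exact in $\sM_1$ and $\sM_2$.

\subsection{Its surjectivity for Verma modules}

\begin{lemma}\label{lem:highest}
Let $\mu$ be admissible, $d\ge1$, and let $\varpi\colon T^d\sV_\mu\to\sY$ be a surjection such that $\varpi\eta_j=0$, for $1\le j<d$, and $\varpi\tau=A\ee^{\ii\pi\mu/t}\varpi$. Then $\sY$ is a quotient of $\sV_{\mu+d}$.
\end{lemma}
\begin{proof}
By \eqref{eq:PQ}, $u=\Phi(\varpi)u_d$ generates $\Phi(\sY)$. Sliding a cap along the nested cups gives $\varepsilon_ju_d=\Phi(\eta_{d-j})u_{d-2}$, so $\varepsilon_ju=0$. Write $\theta_j$ for the twist of $T^j\sV_\mu$, acting on the first factors of $T^{2d}\sV_\mu$. By \eqref{eq:tau}, $\tau$ acts on $\Phi(T^d\sV_\mu)_d$ as $\theta_{d+1}\theta_d^{-1}$. The innermost cup of $u_d$ joins strands $d$ and $d+1$, so naturality of the twist gives $\theta_{d+1}u_d=\theta_{d-1}u_d$. Hence $\tau u_d=\Phi(J^{-1})u_d$, where
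\[
J=\theta_d\theta_{d-1}^{-1}=\sigma_{d-1}\cdots\sigma_1\tau\sigma_1\cdots\sigma_{d-1}\in\End(T^d\sV_\mu).
\]
The hypotheses give $\varpi J=A^{2d-1}\ee^{\ii\pi\mu/t}\varpi$. Thus $\rho_du=A^{d-1}A^{1-2d}\ee^{-\ii\pi\mu/t}u$, which is \eqref{eq:standard}. So $\Phi(\sY)$ is a quotient of $\sW^\mu_{\mu+d}$ and Theorem~\ref{thm:equivalence} applies.
\end{proof}

\begin{proposition}\label{prop:surjective}
For $\sM_1=\sV_{\mu_1}$ and $\sM_2=\sV_{\mu_2}$, with $\delta_1=\delta_2=0$, the map $\gamma^1$ is surjective.
\end{proposition}
\begin{proof}
In degree $0$, the target is $H(\sV_{\mu_1},\sV_{\mu_2},\sV_{\mu_3})$, which is spanned by the image of the empty diagram. Suppose that the $\cP$-module $\coker\gamma^1$ is not zero and let $n\ge2$ be the smallest number of points for which it does not vanish. Place these points between the poles. The dual of the cokernel is then a non-zero finite-dimensional space of morphisms
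\[
\psi\colon\bar\sM_1\boxtimes\sK^{\boxtimes n}\boxtimes\bar\sM_2\lra\bar\sM_3',
\]
where the $\bar\sM_i$ are quotients of the $\sV_{\mu_i}$ of finite length. This space is stable under composition with tangles, and $\psi\eta_j=0$ for all $j$, by the minimality of $n$.

Let $\tau_1$ be the operator \eqref{eq:tau} on $\bar\sM_1\boxtimes\sK$ and let $\tau_2$ be the same operator on $\sK\boxtimes\bar\sM_2\simeq T\bar\sM_2$. They commute, because $n\ge2$, so we may choose $\psi\ne0$ to be an eigenvector of both. By \eqref{eq:loops} and Lemma~\ref{lem:loop}, the eigenvalue of $\tau_i$ is $A\ee^{\pm\ii\pi\mu_i/t}$. Changing the sign of $\mu_i$ affects neither $\Phi^{\mu_i}$ nor our hypotheses, so we may assume that both signs are positive.

Let $\sY_1$ and $\sY_1^+$ be the quotients of $T^{n-1}\bar\sM_1$ and $T^n\bar\sM_1$ by the images of the cups and of $\tau_1-A\ee^{\ii\pi\mu_1/t}$. Let $\sY_2^+$ be the cokernel of $\tau_2-A\ee^{\ii\pi\mu_2/t}$ on $\sK\boxtimes\bar\sM_2$. By Lemma~\ref{lem:highest}, these three modules are quotients of $\sV_\lambda$, $\sV_{\lambda+1}$ and $\sV_{\mu_2+1}$, respectively, where $\lambda=\mu_1+n-1$. By right exactness, $\psi$ induces a non-zero morphism
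\[
\sY_1\boxtimes\sK\boxtimes\bar\sM_2\lra\bar\sM_3'
\]
that factors through $\sY_1\boxtimes\sY_2^+$ and also through $\sY_1^+\boxtimes\bar\sM_2$.

Let $f(\zeta)$ be the matrix element of this morphism between the four highest-weight vectors, placed at $1$, $\zeta$, $0$ and $\infty$. It is not zero, because the Ward identities recover all other matrix elements from it. The null vector of $\sK$ gives the hypergeometric equation \cite{BPZ}
\[
tf''+\Bigl(\frac1\zeta+\frac1{\zeta-1}\Bigr)f'-\Bigl(\frac{h_{\mu_2}}{\zeta^2}+\frac{h_\lambda}{(\zeta-1)^2}+\frac{h_{\mu_3}-h_\lambda-h_{\mu_2}-h_\sK}{\zeta(\zeta-1)}\Bigr)f=0 ,
\]
whose solutions grow at infinity with the exponents $(t-2\pm\mu_3)/2t$. The first factorisation shows that $f$ is $\zeta^{\alpha_0}$ times a holomorphic function near $0$. The second shows that it is $(1-\zeta)^{\alpha_1}$ times a holomorphic function near $1$. Here,
\[
\alpha_0=h_{\mu_2+1}-h_{\mu_2}-h_\sK=\frac{\mu_2+t-1}{2t},\qquad\alpha_1=h_{\lambda+1}-h_\lambda-h_\sK=\frac{\lambda+t-1}{2t}.
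\]
So $\zeta^{-\alpha_0}(1-\zeta)^{-\alpha_1}f$ is an entire function of moderate growth, that is, a polynomial of some degree $m\ge0$. Comparing exponents at infinity gives $\alpha_0+\alpha_1+m=(t-2\pm\mu_3)/2t$, or
\[
(n-1)+(2m+1)t=-\mu_1-\mu_2\pm\mu_3 .
\]
The left-hand side is at least $1+t$, which contradicts \eqref{eq:small}.
\end{proof}

\subsection{The fusion theorem}

\begin{theorem}\label{thm:fusion}
Let $\mu_1,\mu_2,\mu_3\in\Lambda$ be compatible, with $\mu_1$ and $\mu_2$ admissible, $|\mu_3|<t$ and $|\mu_1|+|\mu_2|+|\mu_3|<1+t$. For all modules $\sM_i\in\cV[\mu_i+\delta_i]$ of finite length, there is a natural isomorphism of $\cA$-modules
\[
\Phi^{\mu_3,\delta_1+\delta_2}(\sM_1\boxtimes\sM_2)\simeq\varprojlim_k\ \bigl(\Phi^{\mu_1,\delta_1}(\sM_1)\times\Phi^{\mu_2,\delta_2}(\sM_2)\bigr)\big/(F-z_{\mu_3})^k .
\]
In each degree, the limit is attained at a finite $k$.
\end{theorem}
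\begin{proof}
As $F-z_{\mu_3}$ is nilpotent on each degree of the left-hand side, it suffices to show that $\gamma^k$ is bijective for $k$ large. The $\sN_i$ are finitely generated, so we may assume that $(F-z_{\mu_i})^k$ annihilates $\sN_i$. By Theorem~\ref{thm:equivalence}, $\sM_i$ is then the cokernel of a morphism between finite sums of modules $T^m\sV_{\mu_i}^k$, with $m\equiv\delta_i$. By right exactness, we may take $\sM_1=T^a\sV_{\mu_1}^k$ and $\sM_2=T^b\sV_{\mu_2}^k$.

By \eqref{eq:PQ}, the source of $\gamma^k$ in degree $n$ is now a quotient of $\cP((a,b,0),n)$. The functors that insert a strand beside either pole of $\cP$ are self-adjoint, like $\iota$. As in \eqref{eq:bending}, they identify $\cP((a,b,0),n)$ with $\cP(0,(a,b,n))$, and the source of $\gamma^k$ with
\[
\cP(0,(a,b,n))\big/\bigl((F'-z_{\mu_1})^k,\ (F''-z_{\mu_2})^k,\ (F-z_{\mu_3})^k\bigr).
\]
The generators $u_a$ and $u_b$ are obtained from those of the $\sV_{\mu_i}^k$ by the same nested cups. By naturality, $\gamma^k$ thus becomes the comparison map for $\sV_{\mu_1}^k$ and $\sV_{\mu_2}^k$, evaluated at the object $(a,b,n)$. We may therefore assume that $a=b=0$.

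The operators $F'-z_{\mu_1}$, $F''-z_{\mu_2}$ and $F-z_{\mu_3}$ are nilpotent on $\coker\gamma^k$. By Lemma~\ref{lem:loop} and right exactness, the quotient of $\coker\gamma^k$ by their images is the cokernel of $\gamma^1$ for the two Verma modules. This is zero, by Proposition~\ref{prop:surjective}, so $\gamma^k$ is surjective.

Finally, we count dimensions in degree $n$. By Lemma~\ref{lem:pants}, the source has dimension at most $2^nk^3$. By Lemma~\ref{lem:flag} and Theorem~\ref{thm:equivalence}, $T^n\sV_{\mu_2}^k$ has a filtration by $2^nk$ Verma modules. The target $H(\sV_{\mu_1}^k,T^n\sV_{\mu_2}^k,\sV_{\mu_3}^k)$ therefore has dimension $2^nk^3$, and $\gamma^k$ is bijective.
\end{proof}

The hypotheses of the theorem place no restriction on the modules being fused.

\begin{corollary}\label{cor:all}
The lattice fusion product determines $\sM_1\boxtimes\sM_2$, up to isomorphism, for all $\sM_1,\sM_2\in\cO$.
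\end{corollary}
\begin{proof}
We may assume that $\sM_i\in\cV[\mu_i+\delta_i]$ with $|\mu_i|\le\frac12$. Put $\delta=\delta_1+\delta_2$. The summands of $\cV$ are the $\cV[\mu_3+\delta]$ with $0\le\mu_3\le1$; let $\sM$ be the component of $\sM_1\boxtimes\sM_2$ in one of them. If the $\mu_i$ are not compatible, then $\sM=0$, by Lemma~\ref{lem:blocks}(i). Otherwise, $|\mu_3|<t$ and \eqref{eq:small} hold because $t>1$, so Theorem~\ref{thm:fusion} gives $\Phi^{\mu_3,\delta}(\sM)$. If $\mu_3<1$, then $\mu_3$ is admissible and Theorem~\ref{thm:equivalence} recovers $\sM$.

If $\mu_3=1$, let $\cA$ act on the spaces $\Phi^{1,\delta}(\sM)_{n+1}=\Omega^1(T(T^n\sM))$ through the first $n$ strands, and keep the generalised eigenspaces of $F$ for the eigenvalue $2$. The result is $\Xi(T^n\sM)$, where $\Xi(\sX)$ is the generalised eigenspace of $\omega_\sX$ in $\Omega^1(T\sX)$ for the eigenvalue $2$. The functor $\Xi$ is exact. As $z_2\ne2$, Lemmas~\ref{lem:T} and~\ref{lem:loop} show that $\dim\Xi(\sV_\lambda)$ is $2$ for $\lambda=0$ and $0$ otherwise. So $\Xi$ and $\Omega^0\oplus\Omega^0$ have the same dimension on each irreducible. Exact functors from $\cO$ to finite-dimensional vector spaces are represented by projective pro-objects, and are thus determined by these dimensions. The $\cA$-module that we have extracted is therefore $\Phi^{0,\delta+1}(\sM\oplus\sM)$. It determines $\sM$, by Theorem~\ref{thm:equivalence} and the Krull-Schmidt theorem.
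\end{proof}

\end{document}
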